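\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\inpro}[1]{\langle#1\rangle}
\newcommand{\sfl}[1]{\mathrm{sf}\{#1\}}
\newcommand{\Tr}[1]{\mathrm{Tr}\left[#1\right]}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Asymptotic Spectral Flow\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We give a short proof of the theorem of Dai and Li on the
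spectral flow of the twisted Dirac operators $D_0+s\,r\,c(a)$,
$0\leqslant s\leqslant 1$, for large $r$. The $\eta$-invariant is estimated by
conjugating a heat operator with an explicit bundle automorphism and applying
the scalar maximum principle. No derivative of the twisting curvature enters,
and the resulting bound is uniform over all unitary connections.

\section{Introduction}

By the work of Atiyah, Patodi and Singer \cite{APS1,APS3}, the spectral flow
along a path of twisted Dirac operators differs from a Chern--Simons integral by
the $\eta$-invariants of the two ends. The asymptotics of the spectral flow are
therefore governed by how fast the $\eta$-invariant can grow with the curvature.

Let $(M,g)$ be a closed spin manifold of odd dimension $n$ with spinor bundle
$S$, and let $E$ be a Hermitian bundle of rank $k$ with a unitary connection
$\nabla^E_0$. Given a one-form $a$ with values in the skew-adjoint endomorphisms
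of $E$ and a number $r\geqslant1$, put $\hat a=ra$. For $s\in[0,1]$ the
connection $\nabla_0^E+s\hat a$ has curvature $F_s$ and defines the Dirac
operator $D_s=D_0+sc(\hat a)$ on $S\otimes E$. Taubes studied the spectral flow
of such families, first for the Weinstein conjecture \cite{T2} and then in all
odd dimensions \cite{T1}. Dai and Li \cite{DL} reduced his error term to
$O(\sup\abs{F_1}^{n/2})$. We prove their theorem in the following uniform form.

\begin{mainthm}\label{main1}
There are constants $C_n>0$, depending only on $n$, and $R_0>0$, depending only
on $(M,g)$, such that, with $R=\sup_M\abs{F_1}$,
\begin{multline}\label{mainest}
\abs{\sfl{D_s,[0,1]}-\Big(\frac{1}{2\pi\sqrt{-1}}\Big)^{\frac{n+1}{2}}
\int_0^1\!\!\int_M\hat A(M)\wedge\tr{\hat a\wedge\exp(F_s)}\dd s}\\
\leqslant 2C_n\,k\,\vol(M)\,\max\big\{R,\,R_0,\,\sup\nolimits_M\abs{F_0}\big\}^{\frac n2}.
\end{multline}
In particular, unless $\nabla^E_0+ra$ is flat for every $r$, there is a $C>0$
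such that the left-hand side is at most $CR^{\frac n2}$ for all sufficiently
large $r$.
\end{mainthm}

The last sentence is the main theorem of \cite{DL}. The case $R\equiv0$ is
tacitly excluded there, and it has to be (Remark \ref{flat}). Note also that the
bound \eqref{mainest} involves only the two ends of the path. For $k>1$, the
existence of such a bound was left open in \cite{T1}.

The Atiyah--Patodi--Singer formula, stated as Theorem \ref{aps} below, reduces
Theorem \ref{main1} to an estimate of the reduced $\eta$-invariant. Dai and Li
rederive this classical formula, while we quote it, as Taubes does. The
difficulty lies in the estimate, which we prove from the beginning.

\begin{mainthm}\label{main2}
There are constants $C_n>0$, depending only on $n$, and $R_0>0$, depending only
on $(M,g)$, with the following property. If $D$ is the Dirac operator twisted by
a unitary connection with curvature $F$ on a Hermitian bundle of rank $k$, then
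\[
\abs{\bar\eta(D)}\leqslant C_n\,k\,\vol(M)\,
\max\big\{R_0,\,\sup\nolimits_M\abs F\big\}^{\frac n2}.
\]
\end{mainthm}

In Section 2 we scale the metric so that $\abs F\leqslant1$. In Section 3 the
integral $\int_0^\infty t^{-1/2}\,\mathrm{Tr}[De^{-tD^2}]\dd t$ is cut at $t=1$.
The large-time part is controlled by $\mathrm{Tr}[e^{-D^2}]$. For the small-time
part we show that the pointwise trace of $De^{-tD^2}$ is bounded. Given $t$ and
a point $y$, we write down a Laplace type operator $L$ on $M$ for which
$t^{-n/2}$ times this trace is, up to a constant, a sum of $k$ matrix entries of
$e^{-tL}(y,y)$. Its first and zeroth order coefficients are $O(t^{-1/2})$ and
$O(t^{-1})$. The maximum principle then gives $e^{-tL}(y,y)=O(t^{-n/2})$, which
is the required bound.

The ingredients of $L$ are known, and they all appear in \cite{DL}. They are the
auxiliary variable of Bismut and Freed \cite{BF} with the accompanying
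conjugation by the radial vector field, Getzler's grading of the Clifford
algebra \cite{G}, and a weight modeled on the norms of Bismut and Lebeau
\cite{BL}. Our Lemma \ref{heat} is a variant of the comparison with the scalar
heat kernel in \cite[Proposition 2.1]{T1}, combined with a standard duality
argument (see \cite{Da}). What is new is the observation that, once the weight
is built into the operator, this elementary lemma already yields the small-time
cancellation. It replaces the localization by finite propagation speed, the
Sobolev spaces, the resolvent expansion, the iterated commutator estimates and
the contour integrals of \cite[Section 4]{DL}. The bundle $E$ is never
trivialized and $F$ is never differentiated.

For a fixed connection the small-time cancellation is due to Bismut and Freed
\cite{BF}; another proof was given by Ponge \cite{P}. Bounds for the
$\eta$-invariant by the volume, under bounded geometry hypotheses, go back to
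Cheeger and Gromov \cite{CG} and Ramachandran \cite{Ra}. None of these results
is used here. For line bundles, Savale \cite{S1} obtained the finer estimate
$\bar\eta(D_0+rc(a))=o(r^{n/2})$ from Mehler's kernel and the structure of the
heat coefficients, and later $O(r^{(n-1)/2})$ under additional hypotheses
\cite{S2}. We do not recover these refinements. In higher rank the order
$R^{n/2}$ can be attained (Remark \ref{sharp}).

\section{Preliminaries}

\subsection{Clifford algebra and twisted Dirac operators}

Let $e_1,\dots,e_n$ be an oriented orthonormal basis of $T_yM$. Write
$c_i=c(e_i)$, so that $c_ic_j+c_jc_i=-2\delta_{ij}$, and
$c_I=c_{i_1}\cdots c_{i_p}$ for $I=\{i_1<\dots<i_p\}$. Since $n$ is odd,
$c_1\cdots c_n$ is a scalar, which we take to be $-(\sqrt{-1})^{\frac{n+1}2}$.
(With the opposite choice, the integrals in \eqref{mainest} and \eqref{apsf}
carry the opposite sign. Nothing else depends on the choice.)

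Give $\End(S_y)$ the inner product
$\inpro{T,T'}=2^{-\frac{n-1}2}\,\mathrm{tr}[T'^*T]$. If $I\neq\emptyset$ has
even cardinality, then $c_I$ anticommutes with $c_i$ for $i\in I$, so it is
traceless. As $\dim\End(S_y)=2^{n-1}$, it follows that
\begin{equation}\label{bases}
\{c_I:\abs I\text{ even}\}\ \text{ and }\ \{c_I:\abs I\text{ odd}\}
\ \text{ are both orthonormal bases.}
\end{equation}

In all estimates, endomorphisms are measured in the operator norm, and tensors
by the supremum over unit vectors. For a connection $\nabla'$ on a vector
bundle, unitary or not, set
\[
\Delta^{\nabla'}=-\sum_i\big(\nabla'_{e_i}\nabla'_{e_i}-\nabla'_{\nabla_{e_i}e_i}\big).
\]
Then $\Phi\Delta^{\nabla'}\Phi^{-1}=\Delta^{\Phi\nabla'\Phi^{-1}}$ for every
bundle automorphism $\Phi$. For any smooth endomorphism $Z$, the operator
$\Delta^{\nabla'}+Z$ has a smooth heat kernel \cite[Chapter 2]{BGV}. If $\nabla$
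is the product connection on $S\otimes E$ and $\kappa$ is the scalar curvature,
the Lichnerowicz formula \cite[Theorem 3.52]{BGV} reads
\begin{equation}\label{lich}
D^2=\Delta^\nabla+c(F)+\frac\kappa4,\qquad c(F)=\sum_{i<j}F(e_i,e_j)\,c_ic_j .
\end{equation}

\subsection{Spectral flow and $\eta$-invariant}

For $\mathrm{Re}\,\zeta$ large, the $\eta$-function of $D$ is the sum over its
nonzero eigenvalues
\begin{equation}\label{mellin}
\sum_{\lambda\neq0}\mathrm{sgn}(\lambda)\abs\lambda^{-\zeta}
=\frac1{\Gamma(\frac{\zeta+1}2)}\int_0^\infty t^{\frac{\zeta-1}2}\,
\Tr{De^{-tD^2}}\dd t .
\end{equation}
Its analytic continuation takes the value $\eta(D)$ at $\zeta=0$, and
$\bar\eta(D)=\frac12(\eta(D)+\dim\mathrm{Ker}\,D)$. The spectral flow is the net
number of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. We normalize
$\hat A(M)=\det^{1/2}\big(\frac{\Omega/2}{\sinh(\Omega/2)}\big)$, where $\Omega$
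is the Riemannian curvature. The index theorem of \cite[\S4]{APS1} on the
cylinder $[0,1]\times M$, together with \cite[\S7]{APS3}, gives the following
identity.

\begin{thm}[Atiyah--Patodi--Singer]\label{aps}
For the family $D_s=D_0+sc(\hat a)$,
\begin{multline}\label{apsf}
\sfl{D_s,[0,1]}=\Big(\frac{1}{2\pi\sqrt{-1}}\Big)^{\frac{n+1}{2}}
\int_0^1\!\!\int_M\hat A(M)\wedge\tr{\hat a\wedge\exp(F_s)}\dd s\\
+\bar\eta(D_1)-\bar\eta(D_0).
\end{multline}
\end{thm}

\subsection{Normalization of the metric}

Near a point $y$, let $\rho$ be the distance from $y$ and let
$\mathcal R=\sum x^i\partial_i$ be the radial vector field of normal
coordinates. Extend an orthonormal basis $\{e_i\}$ of $T_yM$ by parallel
transport along the geodesics from $y$, and put
$\omega_{ij}=\inpro{\nabla e_i,e_j}$. Let $h(t;x,x')$ be the heat kernel on
functions.

\begin{defi}
The metric is normalized if its injectivity radius exceeds $1$, if
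$\abs\kappa\leqslant1$, if $h(t;\cdot,\cdot)\leqslant t^{-\frac n2}$ for
$0<t\leqslant1$, and if for all $y$ and $\{e_i\}$ one has, on the unit ball
about $y$,
\begin{equation}\label{normal}
\abs{\omega_{ij}}\leqslant\rho,\quad\abs{\nabla\omega_{ij}}\leqslant1,\quad
\abs{\nabla\mathcal R-\Id}\leqslant\rho^2,\quad
\abs{\nabla^2\mathcal R}\leqslant\rho .
\end{equation}
\end{defi}

\begin{lem}\label{scale}
There is an $R_0>0$ such that $\Lambda g$ is normalized for all
$\Lambda\geqslant R_0$.
\end{lem}

\begin{proof}
The forms $\omega_{ij}$ vanish at $y$. The tensor $\nabla\mathcal R-\Id$ has
components $\sum_l x^l\Gamma^i_{jl}$, so it vanishes at $y$ together with its
first derivatives. By compactness, the inequalities \eqref{normal} hold for $g$
on balls of a fixed radius $\delta$, with a fixed factor $C_g$ on the right.
Passing to $\Lambda g$ does not change $\nabla$, $\omega_{ij}$ or $\mathcal R$.
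It turns $\delta$, $C_g$, $\kappa$ into $\sqrt\Lambda\,\delta$, $C_g/\Lambda$,
$\kappa/\Lambda$, and $h$ into $\Lambda^{-n/2}h(t/\Lambda;\cdot,\cdot)$.
Finally, $t^{n/2}\sup h(t;\cdot,\cdot)\to(4\pi)^{-n/2}<1$ as $t\to0$
\cite[Theorem 2.30]{BGV}.
\end{proof}

\section{The estimate of $\eta$-invariant}

Until Section \ref{end} we assume that \emph{the metric is normalized and
$\abs F\leqslant1$}. The letter $C$ denotes constants that depend only on $n$.

\subsection{A heat kernel estimate and the large-time part}

\begin{lem}\label{heat}
Let $V\to M$ be a Hermitian bundle with a unitary connection $\nabla$, and let
$L=\Delta^{\nabla+B}+Z$, where $B\in\Omega^1(M,\End V)$ and
$Z\in\Gamma(\End V)$. Suppose that, for some $t\in(0,1]$ and $A>0$,
\begin{equation}\label{hyp}
\abs B^2+\abs{\nabla B}+\abs Z\leqslant A/t\quad\text{on }M.
\end{equation}
Then $\abs{e^{-tL}(x,x')}\leqslant C_A\,t^{-\frac n2}$, where $C_A$ depends only
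on $n$ and $A$.
\end{lem}

\begin{proof}
We have
\[
L-\Delta^\nabla=Z-\sum_i\big(2B(e_i)\nabla_{e_i}+(\nabla_{e_i}B)(e_i)+B(e_i)^2\big).
\]
Let $u=e^{-\tau L}u_0$ with $u_0$ smooth. With constants $A_1,A_2$ depending
only on $n$ and $A$,
\begin{align*}
(\partial_\tau+\dd^*\dd)\abs u^2
&=-2\abs{\nabla u}^2-2\,\mathrm{Re}\inpro{(L-\Delta^\nabla)u,u}\\
&\leqslant-2\abs{\nabla u}^2+A_1\big(t^{-\frac12}\abs{\nabla u}\abs u+t^{-1}\abs u^2\big)
\leqslant A_2\,t^{-1}\abs u^2 .
\end{align*}
By the maximum principle, at time $\tau=t/2$,
\[
\abs{u(x)}^2\leqslant e^{A_2/2}\int_M h(t/2;x,x')\abs{u_0(x')}^2\dd x'
\leqslant e^{A_2/2}(t/2)^{-\frac n2}\lVert u_0\rVert_{L^2}^2 .
\]
So $e^{-tL/2}:L^2\to L^\infty$ has norm at most $e^{A_2/4}(t/2)^{-n/4}$. The
formal adjoint $L^*=\Delta^{\nabla-B^*}+Z^*$ also satisfies \eqref{hyp}, so by
duality the same bound holds for $e^{-tL/2}:L^1\to L^2$. Composing the two
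bounds the norm of $e^{-tL}:L^1\to L^\infty$, which is the supremum of its
kernel.
\end{proof}

\begin{prop}\label{large}
One has
\[
\dim\mathrm{Ker}\,D+\frac1{\sqrt\pi}\int_1^\infty t^{-\frac12}
\abs{\Tr{De^{-tD^2}}}\dd t\leqslant C\,k\,\vol(M).
\]
\end{prop}

\begin{proof}
An eigenvalue $\lambda\neq0$ contributes at most
$\frac2{\sqrt\pi}\int_{\abs\lambda}^\infty e^{-v^2}\dd v\leqslant e^{-\lambda^2}$.
Hence the left-hand side is at most $\mathrm{Tr}[e^{-D^2}]$. Now apply Lemma
\ref{heat} to \eqref{lich}, with $B=0$ and $t=1$.
\end{proof}

\subsection{An auxiliary variable and a first conjugation}

Fix $t\in(0,1]$ and $y\in M$, and let $U$ be the open unit ball about $y$. Let
$z$ be a variable with $z^2=0$ that commutes with everything, and consider the
Hermitian bundle
\[
V=\mathrm{Hom}(S_y,S)\otimes(\mathbb C\oplus\mathbb Cz)\otimes E
\]
over $M$. The first factor carries the normalized trace inner product, and $1,z$
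are orthonormal. This is an orthogonal sum of copies of $S\otimes E$, so
$\nabla$, $c$ and $D$ act on it. Put $H=D^2-2t^{-\frac12}zD$. Because $z^2=0$,
\begin{equation}\label{expH}
e^{-tH}=e^{-tD^2}+2t^{\frac12}z\,De^{-tD^2}.
\end{equation}
Since Clifford multiplication is parallel, \eqref{lich} gives
\[
H=\Delta^{\nabla'}+c(F)+\frac\kappa4,\qquad
\nabla'_v=\nabla_v+t^{-\frac12}z\,c(v).
\]

The first conjugation makes the new term of the connection small near $y$.
Choose once and for all a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define on $M$
\[
\chi=\chi_0(\rho^2),\qquad X=\chi\mathcal R,\qquad
\theta=\Id-\nabla X,\qquad J=1+t^{-\frac12}z\,c(X).
\]
Then $J^{-1}=1-t^{-\frac12}z\,c(X)$. Using
$[c_l,c_ic_j]=2\delta_{lj}c_i-2\delta_{li}c_j$ for the second formula, we find
\begin{equation}\label{conjJ}
\begin{split}
J\nabla'_vJ^{-1}&=\nabla_v+t^{-\frac12}z\,c(\theta v),\\
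Jc(F)J^{-1}&=\sum_{i<j}F(e_i,e_j)\,c_ic_j-2t^{-\frac12}\sum_jF(X,e_j)\,zc_j .
\end{split}
\end{equation}

\subsection{A grading and a second conjugation}

Over $U$, identify $S$ with $S_y$ by radial parallel transport and use the frame
$\{e_i\}$ of Section 2.3. Then
\[
V|_U=\mathcal A\otimes E,\qquad\mathcal A=\End(S_y)\oplus z\,\End(S_y).
\]
Each $c(e_i)$ becomes left multiplication by the constant $c_i$, and
\[
\nabla=\nabla^E+\omega,\qquad\omega=\frac12\sum_{i<j}\omega_{ij}\,c_ic_j .
\]
By \eqref{bases}, the $c_I$ with $\abs I$ even and the $zc_I$ with $\abs I$ odd
form an orthonormal basis of $\mathcal A$. Assign to them the degrees
$\frac{\abs I}2$ and $\frac{\abs I+1}2$ respectively, and let $N$ be the
self-adjoint operator that multiplies each by its degree. As $c_1\cdots c_n$ is
a nonzero scalar,
\begin{equation}\label{degrees}
N(1)=0,\qquad N(z)=\tfrac{n+1}2\,z .
\end{equation}
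Let $\xi$ be left multiplication by $c_ic_j$ or by $zc_j$. It changes degrees by
at most one, so $\xi=\xi_{-1}+\xi_0+\xi_1$, where $\xi_p$ raises the degree by
$p$. Thus, for $w>0$,
\begin{equation}\label{xi}
w^{-N}\xi\,w^{N}=w\,\xi_{-1}+\xi_0+w^{-1}\xi_1 .
\end{equation}

We take for $w$ the function
\[
w=\chi\cdot(t+\rho^2)+1-\chi ,
\]
and set $G=w^{-N}$. Since $w=1$ off the support of $\chi$, $G$ extends by the
identity to a smooth automorphism of $V$ over $M$. Our operator is
\[
L=GJ\,H\,J^{-1}G^{-1}.
\]

\begin{lem}\label{coeff}
One has $L=\Delta^{\nabla+B}+Z$ with
$\abs B^2+\abs{\nabla B}+\abs Z\leqslant C/t$ on $M$.
\end{lem}

\begin{proof}
The formula for $L$ holds with $\nabla+B=GJ\nabla'J^{-1}G^{-1}$ and
$Z=GJc(F)J^{-1}G^{-1}+\frac\kappa4$. Off the support of $\chi$, the form
$B=t^{-\frac12}z\,c(\cdot)$ is parallel and $Z=c(F)+\frac\kappa4$, so the
estimate is clear there.

On $U$ we have $\frac12(t+\rho^2)\leqslant w\leqslant2$, and therefore
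\begin{equation}\label{key}
t+t^{\frac12}\rho+\rho^2\leqslant3w .
\end{equation}
From \eqref{conjJ}, \eqref{xi} and $\abs X\leqslant\rho$ it follows that
\[
\abs Z\leqslant C\,w^{-1}\big(1+t^{-\frac12}\rho\big)\leqslant C/t .
\]

Next, with $\theta_j=\inpro{\theta(\cdot),e_j}$, formula \eqref{conjJ} gives
\[
B=\frac{\dd w}w\,N
+G\Big(\omega+t^{-\frac12}\sum_j\theta_j\,zc_j\Big)G^{-1}-\omega .
\]
By \eqref{xi}, this is a sum of at most $C$ terms $w^p\alpha\,T$. Here
$p\in\{-1,0,1\}$, $T$ is a constant endomorphism of $\mathcal A$ with
$\abs T\leqslant C$, and $\alpha$ is one of the scalar one-forms $\dd w$,
$\omega_{ij}$, $t^{-\frac12}\theta_j$. We claim that on $U$
\[
\abs{\dd w}+\abs{\omega_{ij}}\leqslant C\rho,\quad
\abs{\nabla\dd w}+\abs{\nabla\omega_{ij}}\leqslant C,\quad
\abs{\theta_j}\leqslant C\rho^2,\quad\abs{\nabla\theta_j}\leqslant C\rho .
\]
For $\rho\leqslant\frac12$, where $\chi=1$, this follows from \eqref{normal} and
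$\mathrm{grad}\,\rho^2=2\mathcal R$. For $\frac12\leqslant\rho<1$ the same two
facts bound all the left-hand sides by $C$, which suffices. So in every case, by
\eqref{key},
\[
\abs\alpha\leqslant C\big(\rho+t^{-\frac12}\rho^2\big)\leqslant Ct^{-\frac12}w,
\qquad
\abs{\nabla\alpha}\leqslant C\big(1+t^{-\frac12}\rho\big)\leqslant Ct^{-1}w .
\]
Since $w^{p+1}\leqslant4$, we obtain
\[
\abs{w^p\alpha}\leqslant Ct^{-\frac12},\qquad
\abs{\nabla(w^p\alpha)}\leqslant w^p\abs{\nabla\alpha}+w^{p-1}\abs{\dd w}\abs\alpha
\leqslant Ct^{-1}.
\]
Finally, $T$ acts trivially on $E$, so $\nabla T=[\omega,T]$ is bounded by $C$.
Hence $\abs B\leqslant Ct^{-\frac12}$ and $\abs{\nabla B}\leqslant Ct^{-1}$.
\end{proof}

\subsection{Uniform estimate of the small-time part}

\begin{prop}\label{small}
Let $P(t;x,x')$ be the kernel of $De^{-tD^2}$ on $S\otimes E$. For all
$t\in(0,1]$ and $y\in M$,
\[
\abs{\tr{P(t;y,y)}}\leqslant C\,k .
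\]
\end{prop}

\begin{proof}
At $y$ we have $J=1$ and $G=t^{-N}$. By \eqref{expH},
\[
e^{-tL}(y,y)=t^{-N}\Big(e^{-tD^2}(y,y)+2t^{\frac12}z\,P(t;y,y)\Big)\,t^{N},
\]
where $\End(S_y)$ acts on $\mathcal A$ by left multiplication. Let
$f_1,\dots,f_k$ be an orthonormal basis of $E_y$. Apply this operator to
$1\otimes f_l$ and pair the result with $z\otimes f_l$. The term without $z$
contributes nothing, and \eqref{degrees} gives
\[
\sum_{l=1}^k\big\langle e^{-tL}(y,y)(1\otimes f_l),\,z\otimes f_l\big\rangle
=t^{-\frac{n+1}2}\cdot2t^{\frac12}\cdot2^{-\frac{n-1}2}\,\tr{P(t;y,y)} .
\]
By Lemmas \ref{heat} and \ref{coeff}, the left-hand side has absolute value at
most $Ckt^{-\frac n2}$. The powers of $t$ cancel.
\end{proof}

\subsection{Proofs of the main theorems}\label{end}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that the metric is normalized and $\abs F\leqslant1$. By
Proposition \ref{small}, $\lvert\mathrm{Tr}[De^{-tD^2}]\rvert\leqslant Ck\,\vol(M)$
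for $t\leqslant1$, and this trace decays exponentially as $t\to\infty$. So the
integral in \eqref{mellin} is holomorphic for $\mathrm{Re}\,\zeta>-1$, and
\[
\eta(D)=\frac1{\sqrt\pi}\int_0^\infty t^{-\frac12}\,\Tr{De^{-tD^2}}\dd t .
\]
The part over $(0,1]$ is bounded by $Ck\,\vol(M)$. Together with Proposition
\ref{large}, this gives $\abs{\bar\eta(D)}\leqslant C_nk\,\vol(M)$.

In general, take $R_0$ from Lemma \ref{scale} and put
$\Lambda=\max\{R_0,\sup_M\abs F\}$. The metric $\Lambda g$ is normalized, its
volume is $\Lambda^{n/2}\vol(M)$, and $\abs F\leqslant1$ with respect to it. Its
Dirac operator is $\Lambda^{-1/2}D$, which has the same reduced $\eta$-invariant
as $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{apsf}, the left-hand side of \eqref{mainest} equals
$\abs{\bar\eta(D_1)-\bar\eta(D_0)}$, and Theorem \ref{main2} applies to both
terms. For the last assertion, observe that
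$F_1=F_0+r\,\dd^{\nabla_0^E}a+r^2\,a\wedge a$ is a polynomial in $r$. Unless it
vanishes identically, one of its entries at some point of $M$ is a nonzero
polynomial, so $R$ stays above a positive constant for large $r$. The maximum in
\eqref{mainest} is then at most a fixed multiple of $R$.
\end{proof}

\begin{rmk}\label{flat}
If $R\equiv0$, then \eqref{mainest} bounds the error by a constant, but the
error need not vanish. On $M=\mathbb R/2\pi\mathbb Z$, with $S$ and $E$ trivial
line bundles and $a=\sqrt{-1}\,\dd x$, one has $D_s=-\sqrt{-1}\,\partial_x+sr$.
The spectral flow is $\lfloor r\rfloor$ and the integral term is $r$.
\end{rmk}

\begin{rmk}\label{sharp}
Let $M=\mathbb R^3/2\pi\mathbb Z^3$, with $S$ and $E$ trivial of rank $2$ and
$\nabla^E_0=\dd$. In terms of the Pauli matrices, take $c_j=\sqrt{-1}\,\sigma_j$
and $a=-\sqrt{-1}\sum_j\sigma_j\,\dd x^j$, so that $R=2r^2$. On the Fourier mode
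$p\in\mathbb Z^3$, the operator $D_1$ is the matrix
$\sum_j\sigma_j\otimes(r\sigma_j-p_j)$, with eigenvalues
\[
r\pm\abs p,\qquad-r\pm\big(\abs p^2+4r^2\big)^{\frac12}.
\]
The spectral flow is therefore $\frac{4\pi}3r^3+O(r^2)$. Since
$\mathrm{tr}[a^3]=-12\,\dd x^1\wedge\dd x^2\wedge\dd x^3$, the integral term is
$8\pi r^3$. The error in this example has exact order $R^{3/2}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{APS1} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
Spectral asymmetry and Riemannian geometry I,
\emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.

\bibitem{APS3} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
Spectral asymmetry and Riemannian geometry III,
\emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 71--99.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{BF} J.-M. Bismut and D.~S. Freed,
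The analysis of elliptic families II: Dirac operators, eta invariants, and the
holonomy theorem, \emph{Comm. Math. Phys.} 107 (1986), 103--163.

\bibitem{BL} J.-M. Bismut and G. Lebeau,
Complex immersions and Quillen metrics,
\emph{Publ. Math. IH\'ES} 74 (1991).

\bibitem{CG} J. Cheeger and M. Gromov,
Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet
theorem for open manifolds, \emph{J. Differential Geom.} 21 (1985), 1--34.

\bibitem{DL} X. Dai and Y. Li, Asymptotic spectral flow, arXiv:2207.04811.

\bibitem{Da} E.~B. Davies, \emph{Heat Kernels and Spectral Theory},
Cambridge University Press, 1989.

\bibitem{G} E. Getzler, A short proof of the local Atiyah--Singer index theorem,
\emph{Topology} 25 (1986), 111--117.

\bibitem{P} R. Ponge, A new proof of the local regularity of the eta invariant
of a Dirac operator, arXiv:math/0411123.

\bibitem{Ra} M. Ramachandran, Von Neumann index theorems for manifolds with
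boundary, \emph{J. Differential Geom.} 38 (1993), 315--349.

\bibitem{S1} N. Savale, Asymptotics of the eta invariant,
\emph{Comm. Math. Phys.} 332 (2014), 847--884; arXiv:1403.7020.

\bibitem{S2} N. Savale, Koszul complexes, Birkhoff normal form and the magnetic
Dirac operator, \emph{Anal. PDE} 10 (2017), 1793--1844.

\bibitem{T1} C.~H. Taubes, Asymptotic spectral flow for Dirac operators,
\emph{Comm. Anal. Geom.} 15 (2007), 569--587; arXiv:math/0612126.

\bibitem{T2} C.~H. Taubes, The Seiberg--Witten equations and the Weinstein
conjecture, \emph{Geom. Topol.} 11 (2007), 2117--2202.

\end{thebibliography}
\end{document}
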